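\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\Rel}{\mathcal R}
\numberwithin{equation}{section}

\begin{document}

\title{The Gauss Image Problem for Arbitrary Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on two arbitrary Borel measures $\lambda$ and $\mu$ on $\sn$ for the existence of a convex body $K$ whose Gauss image measure $\lambda(K,\cdot)$ equals $\mu$. Neither measure is assumed to be absolutely continuous or discrete. As applications, we determine exactly for which $\lambda$ the weak Aleksandrov relation alone is sufficient, and we solve the problem for submeasures that are upper envelopes of probability measures. We also prove a stability version of Aleksandrov's uniqueness theorem for the integral curvature, valid for general convex bodies in dimension $n\geq3$, with the optimal exponent $1/(n-1)$.
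\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aleksandrov \cite{Aleks} determined which measures on the sphere are integral curvatures of convex bodies, and showed that the body is unique up to a dilation. B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} placed this theorem in a much wider setting. Let $\kno$ be the set of convex bodies in $\rn$, $n\ge2$, with the origin in their interiors. For $K\in\kno$ and $\omega\subset\sn$, the radial Gauss image $\balpha_K(\omega)$ consists of the outer unit normals of $K$ at the boundary points whose directions belong to $\omega$. For a measure or submeasure $\lambda$ on $\sn$, the \emph{Gauss image measure} is $\lambda(K,\omega)=\lambda(\balpha_K(\omega))$. The integral curvature corresponds to $\lambda=\sigma$, the uniform probability measure.

\smallskip
\noindent\textbf{The Gauss Image Problem.} \textit{Characterize the pairs $(\lambda,\mu)$, with $\mu$ a Borel measure on $\sn$, for which some $K\in\kno$ satisfies
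\begin{equation}\label{GIP}
\lambda(K,\omega)=\mu(\omega)\quad\text{for all Borel sets }\omega\subset\sn,
\end{equation}
and decide how far $K$ is determined by the pair.}
\smallskip

The total masses have to agree, and we normalize them to be $1$. So far, existence has been understood at the two ends of the range of measures. For absolutely continuous $\lambda$, it was proved in \cite{GIP} under the Aleksandrov relation; see also the mass transport approach of Oliker \cite{Oliker} and Bertrand \cite{Ber16}. Semenov \cite{SemWAC} isolated a weaker relation, which is necessary, and showed that it suffices when $\lambda$ is absolutely continuous and $\mu$ is discrete. Bertrand \cite{Ber23} then obtained the same conclusion for absolutely continuous $\lambda$ and every $\mu$ not concentrated on a closed hemisphere. At the other end, Semenov \cite{SemDisc} treated finitely supported measures with $\lambda$ of equal weights. There the weak relation is no longer enough, and solvability amounts to the uniqueness of an optimal assignment. The uniqueness question was studied for general $\lambda$ in \cite{SemUniq}, which is the starting point of this paper. We refer to \cite{HYZ} for a survey.

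Between these two ends lie measures on curves and surfaces, fractal measures, measures with infinitely many atoms, and mixtures of all of these. The purpose of this paper is to solve the existence problem for all measures at once.

We call $\lambda$ and $\mu$ \emph{weakly Aleksandrov related} if there is $a\in(0,1]$ such that
\begin{equation}\label{WA}
\mu(\omega)\le\lambda\big(\{v: u\cdot v\ge a\text{ for some }u\in\omega\}\big)\quad\text{for all closed }\omega\subset\sn.
\end{equation}
In \cite{Ber23} only sets contained in a closed hemisphere are tested, which makes no difference for absolutely continuous $\lambda$; see Section 4 there. The \emph{assignment functional} is
\begin{equation}
A(\lambda,\mu)=\sup_\pi\int\log(u\cdot v)\,d\pi(u,v).
\end{equation}
Here $\pi$ runs over the couplings in which $u$ has law $\mu$ and $v$ has law $\lambda$, and $\log x=-\infty$ for $x\le0$. Under \eqref{WA} the supremum is finite and attained, as we will see.

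The remaining obstruction to \eqref{GIP} can be described in two ways. The first is analytic. Let $\lambda_t$ be the law of $(v+t\xi)/|v+t\xi|$, where $v$ and $\xi$ are independent with laws $\lambda$ and $\sigma$. Put
\begin{equation}\label{kappa}
\kappa(\lambda,\mu)=\lim_{t\downarrow0}\ \lim_{s\downarrow0}\ \frac{A\big((1-s)\lambda+s\lambda_t,\mu\big)-A(\lambda,\mu)}{st}.
\end{equation}
This is the rate at which the best assignment improves when a small fraction of the normals is displaced at random.

The second is geometric, and refines the edge-normal loops of \cite{SemDisc}. Fix a maximizing coupling $\pi$. A \emph{loop through $(u,v)$} is a finite sequence $(u_1,v_1),\dots,(u_k,v_k)\in\spt\pi$ such that $u_1=u$, $v_k=v$ and $u_{i+1}\cdot v_i>0$ for all $i$, where $u_{k+1}=u$. Let
\begin{equation}\label{ell}
\ell(u,v)=\inf\prod_{i=1}^k\frac{u_i\cdot v_i}{u_{i+1}\cdot v_i},
\end{equation}
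where the infimum is taken over these loops and $\inf\varnothing=\infty$. If we start at the point $u$ and pass from the ray of $u_i$ to the ray of $u_{i+1}$ along a segment perpendicular to $v_i$, we return to the ray of $u$, and the product in \eqref{ell} is our final distance from the origin. Thus $\ell(u,v)=1$ says that these polygons come arbitrarily close to closing up. The function $\ell$ turns out not to depend on $\pi$.

\begin{thm}\label{main}
Let $\lambda$ and $\mu$ be arbitrary Borel probability measures on $\sn$. The following are equivalent.
\begin{enumerate}
\item There is $K\in\kno$ with $\mu=\lambda(K,\cdot)$.
\item $\lambda$ and $\mu$ are weakly Aleksandrov related, and $\kappa(\lambda,\mu)=0$.
\item $\lambda$ and $\mu$ are weakly Aleksandrov related, and for $\lambda$-almost every $v$ exactly one $u\in\spt\mu$ satisfies $\ell(u,v)=1$.
\end{enumerate}
Moreover, for every weakly Aleksandrov related pair the limits in \eqref{kappa} exist, and
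\begin{equation}\label{formula}
\kappa(\lambda,\mu)=\min\Big\{\frac12\int\frac{w(F(K,v))}{h_K(v)}\,d\lambda(v)\ :\ K\in\kno,\ \mu\le\lambda(K,\cdot)\Big\},
\end{equation}
where $h_K$ is the support function and $w(F(K,v))$ is the mean width of the face of $K$ with normal $v$.
\end{thm}

\begin{rmk}
The discrete case shows that any criterion has to encode an assignment problem. However, the discrete criterion does not carry over. In Example \ref{exMonge} the optimal coupling is unique and is given by a map, and still \eqref{GIP} has no solution.
\end{rmk}

The next result identifies the exact range in which the second obstruction is absent. By a \emph{DC hypersurface} we mean an orthogonal image of the radial projection to $\sn$ of a set $\{(y,g_1(y)-g_2(y),1):y\in\mathbb R^{n-2}\}$, where $g_1,g_2$ are Lipschitz convex functions.

\begin{thm}\label{DC}
A Borel probability measure $\lambda$ has the property that \eqref{GIP} is solvable for every $\mu$ weakly Aleksandrov related to it if and only if $\lambda$ vanishes on every DC hypersurface. This holds, in particular, if $\lambda$ vanishes on the sets of finite $(n-2)$-dimensional Hausdorff measure.
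\end{thm}

We turn to submeasures, that is, monotone and countably subadditive set functions vanishing on $\varnothing$. Their domains are assumed to contain the analytic sets. The \emph{core} $\mathcal C(\lambda)$ is the set of Borel probability measures $\nu\le\lambda$. We call $\lambda$ an \emph{upper envelope} if $\lambda=\sup_{\nu\in\mathcal C(\lambda)}\nu$ on analytic sets. Every strongly subadditive Choquet capacity of total mass $1$ is of this kind; see \cite{HS}.

\begin{thm}\label{sub}
Let $\lambda$ be a submeasure of total mass $1$ and $\mu$ a Borel probability measure.
\begin{enumerate}
\item Suppose $\lambda$ is an upper envelope. Then \eqref{GIP} is solvable if and only if every $\nu\in\mathcal C(\lambda)$ is weakly Aleksandrov related to $\mu$ with $\kappa(\nu,\mu)=0$, and $A(\cdot,\mu)$ is affine on $\mathcal C(\lambda)$. Any two solutions $K,L$ satisfy $\lambda(\balpha_K(\omega)\triangle\balpha_L(\omega))=0$ for all Borel sets $\omega$.
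\item Suppose $\mu$ vanishes on DC hypersurfaces. If \eqref{GIP} is solvable, then $\lambda$ is a measure on the Borel sets. Hence Theorem \ref{main} decides solvability for every submeasure $\lambda$.
\end{enumerate}
\end{thm}

We do not have an existence criterion for submeasures outside these two cases. The uniqueness assertion in (1) is stated in \cite{SemUniq} for all submeasures, but Example \ref{exsub} shows that some restriction is needed. On the other hand, for measures $\lambda$ it holds even if $\lambda(K,\cdot)$ is not additive, which answers for such $\lambda$ a question from Section 4 of \cite{SemUniq}; see Proposition \ref{uniq}.

Our last result makes uniqueness quantitative. Below, $B$ is the unit ball, $d_H$ is the Hausdorff distance and $d_{LP}$ is the L\'evy--Prokhorov distance.

\begin{thm}\label{stab}
Let $n\ge3$, and let $\lambda$ be a probability measure with $b^{-1}\sigma\le\lambda\le b\sigma$. If $B\subset K,L\subset MB$ are convex bodies, then
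\begin{equation}
\min_{r>0}d_H(K,rL)\le C(n,b,M)\,d_{LP}\big(\lambda(K,\cdot),\lambda(L,\cdot)\big)^{\frac1{n-1}}.
\end{equation}
For every such $\lambda$ and every $M\geq\sqrt n$, the exponent is optimal.
\end{thm}

For $\lambda=\sigma$ this is a sharp stability theorem for Aleksandrov's problem. The closest earlier result known to us is that of Gallou\"et, M\'erigot and Thibert \cite{GMT}, who compare the reverse Gauss maps when one of the bodies is sufficiently regular. For the Minkowski problem see \cite{HugS,BMR}, and for $L^2$ estimates of Euclidean transport potentials see \cite{DM,LM}.

Let us indicate the methods and their origins. In Section \ref{SRel} we show that \eqref{WA} characterizes the solvability of the \emph{inequality} $\mu\le\lambda(K,\cdot)$, with a bound on $K$ that depends only on $n$ and $a$. The use of cycles in a graph of small cells comes from \cite{Ber23}. We then construct a solution of the inequality whose faces are as small as possible. This is an analogue of strict complementarity in linear programming \cite{GT} and of the strict subsolutions of weak KAM theory \cite{FS}. The description of its faces uses Rockafellar's construction \cite{Rock}; see \cite{ASW} for costs with infinite values. Section \ref{SMain} proves Theorem \ref{main}, with the help of Danskin's argument \cite{Dan} for differentiating a minimum. A link between differentiability of the transport cost and transport maps was found for the quadratic cost in \cite{AJ}. Section \ref{SAppl} contains Theorems \ref{DC} and \ref{sub}, the first of which is the counterpart of a theorem of Gigli \cite{Gigli}. Section \ref{SStab} proves Theorem \ref{stab} by making quantitative the comparison of level sets used for uniqueness in \cite{Aleks,GIP,SemUniq}.

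\section{Preliminaries}

Our reference for convex bodies is \cite{Sch}. For $K\in\kno$, we write $\rho_K$ for the radial function, $K^*$ for the polar body, and $F(K,v)=\{x\in K:x\cdot v=h_K(v)\}$. For $u,v\in\sn$ put
\begin{equation}
D_K(u,v)=\log h_K(v)-\log\rho_K(u)-\log(u\cdot v)\in[0,\infty],\qquad\Gamma_K=\{D_K=0\}.
\end{equation}
Both are unchanged by dilations of $K$. The set $\Gamma_K$ is compact, and $(u,v)\in\Gamma_K$ if and only if $v\in\balpha_K(u)$. For Borel $\omega$, the set $\balpha_K(\omega)$ is therefore analytic, and so it is measurable for the completion of any Borel probability measure. On $\Gamma_K$ we have
\begin{equation}\label{angle}
u\cdot v\ge\min h_K/\max\rho_K>0.
\end{equation}
The reverse radial Gauss image is $\balpha_K^*(v)=\{u:(u,v)\in\Gamma_K\}=\balpha_{K^*}(v)$. It determines the normalized face:
\begin{equation}\label{face}
\frac{F(K,v)}{h_K(v)}=\Big\{\frac u{u\cdot v}:u\in\balpha_K^*(v)\Big\}.
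\end{equation}
We call $v$ a \emph{regular} normal of $K$ if $F(K,v)$ is a single point, and \emph{singular} otherwise. The directional derivative of $h_K$ at $v$ is $h_{F(K,v)}$, so the regular normals are the points of differentiability of $h_K$. They form a Borel set of full $\sigma$-measure. We fix a Borel selection $T_K(v)\in\balpha^*_K(v)$. More generally, there is a sequence of Borel selections whose values at each $v$ are dense in $\balpha_K^*(v)$ \cite[Chapter III]{CV}.

We use the following theorem of Strassen \cite[Theorem 11]{Str}. If $\Gamma\subset\sn\times\sn$ is closed, then a coupling of $\mu$ and $\lambda$ concentrated on $\Gamma$ exists if and only if
\[
\mu(\omega)\le\lambda\big(\{v:(u,v)\in\Gamma\text{ for some }u\in\omega\}\big)\quad\text{for all closed }\omega.
\]
In particular, \eqref{WA} means that some coupling is concentrated on $\{u\cdot v\ge a\}$. By compactness, the two projections of the support of any coupling are $\spt\mu$ and $\spt\lambda$.

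Finally, let
\[
\Phi_\lambda(K)=\int\log h_K\,d\lambda-\int\log\rho_K\,d\mu.
\]
For every coupling $\pi$ and every $K\in\kno$,
\begin{equation}\label{dual}
\int\log(u\cdot v)\,d\pi=\Phi_\lambda(K)-\int D_K\,d\pi.
\end{equation}

\section{Relaxed Solutions and Their Faces}\label{SRel}

In this section and the next, $\lambda$ and $\mu$ are Borel probability measures.

\begin{defi}
A body $K\in\kno$ is a \emph{relaxed solution} if $\mu\le\lambda(K,\cdot)$. Equivalently, by Strassen's theorem, some coupling of $\mu$ and $\lambda$ is concentrated on $\Gamma_K$. We denote the set of relaxed solutions by $\Rel=\Rel(\lambda,\mu)$.
\end{defi}

\begin{lem}\label{regular}
A body $K$ solves \eqref{GIP} if and only if $K\in\Rel$ and $\lambda$-almost every normal of $K$ is regular.
\end{lem}

\begin{proof}
Suppose $K$ solves \eqref{GIP}. For disjoint closed sets $\omega_1,\omega_2$,
\[
\lambda\big(\balpha_K(\omega_1)\cap\balpha_K(\omega_2)\big)=\mu(\omega_1)+\mu(\omega_2)-\mu(\omega_1\cup\omega_2)=0.
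\]
Countably many such intersections cover the singular normals.

Conversely, suppose almost every normal is regular. A coupling concentrated on $\Gamma_K$ is then the image of $\lambda$ under $v\mapsto(T_K(v),v)$, and $\balpha_K(\omega)$ agrees with $T_K^{-1}(\omega)$ up to a $\lambda$-null set. Hence $\lambda(K,\omega)=\mu(\omega)$.
\end{proof}

\begin{prop}\label{relaxed}
The set $\Rel$ is nonempty if and only if $\lambda$ and $\mu$ are weakly Aleksandrov related. If \eqref{WA} holds with constant $a$, there is $K\in\Rel$ with $B\subset K\subset M(n,a)B$.
\end{prop}

\begin{proof}
Necessity follows from \eqref{angle}. For sufficiency, partition $\sn$ into $N=N(n,a)$ cells of diameter at most $a/2$, and put $\eta=\frac12(a/2)^N$.

First let $\mu=\frac1m\sum\delta_{u_i}$ and $\lambda=\frac1m\sum\delta_{v_i}$, where $u_i\cdot v_i\ge a$ for $1\le i\le m$ and repetitions are allowed. Set $b_{ij}=\max(u_j\cdot v_i,\eta)\le1$. Linear programming duality for the assignment problem with payoffs $\log b_{ij}$ gives a permutation $\tau$ and positive numbers $\rho_j,h_i$ such that
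\begin{equation}\label{LP}
\rho_jb_{ij}\le h_i\quad\text{for all }i,j,\qquad\text{with equality for }j=\tau(i).
\end{equation}
We claim that the truncation at $\eta$ does not affect the matched pairs.

For a cell $Q$ that contains some $v_l$, let $H(Q)=\min\{h_l:v_l\in Q\}$. For each $i$, draw an arrow from the cell $Q$ of $v_i$ to the cell $Q'$ of $v_{\tau(i)}$. If $v_l\in Q'$, then $u_{\tau(i)}\cdot v_l\ge a/2$, so \eqref{LP} gives $h_l\ge\frac a2\rho_{\tau(i)}=\frac a2h_i/b_{i\tau(i)}$. Thus
\begin{equation}\label{arrow}
H(Q')\ge\frac a2\,\frac{H(Q)}{b_{i\tau(i)}}\ge\frac a2H(Q).
\end{equation}
The orbit of $i$ under $\tau$ provides a path of arrows from $Q'$ back to $Q$. After erasing cycles, it has at most $N-1$ arrows, so $H(Q)\ge(a/2)^{N-1}H(Q')$. The first inequality in \eqref{arrow} now gives $b_{i\tau(i)}\ge(a/2)^N>\eta$. Hence $b_{i\tau(i)}=u_{\tau(i)}\cdot v_i$, as claimed.

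Normalize so that $\max_j\rho_j=1/\eta$. Then $h_i\ge1$ for all $i$ by \eqref{LP}. The body $K=\conv(B\cup\{\rho_1u_1,\dots,\rho_mu_m\})$ lies in $\eta^{-1}B$. It satisfies $h_K(v_i)=h_i$, and this value is attained at $\rho_{\tau(i)}u_{\tau(i)}$. So the coupling $\frac1m\sum\delta_{(u_{\tau(i)},v_i)}$ is concentrated on $\Gamma_K$.

In general, take a coupling concentrated on $\{u\cdot v\ge a\}$, and approximate it weakly by uniform measures on finite sequences in this set. The first step gives bodies $B\subset K_m\subset\eta^{-1}B$ and measures $\pi_m$ on $\Gamma_{K_m}$ whose marginals converge to $\mu$ and $\lambda$. Along a subsequence, $K_m\to K$ and $\pi_m\to\pi$. Support and radial functions converge uniformly, so $\int(h_K(v)-\rho_K(u)\,u\cdot v)\,d\pi=0$. Thus $\pi$ is concentrated on $\Gamma_K$.
\end{proof}

For the rest of this section we assume \eqref{WA}. Proposition \ref{relaxed} and \eqref{dual} show that
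\begin{equation}\label{minmax}
A(\lambda,\mu)=\min_{K\in\kno}\Phi_\lambda(K),
\end{equation}
and that every coupling concentrated on some $\Gamma_K$ is maximizing. They also show that, for \emph{any} maximizing coupling $\pi$,
\begin{equation}\label{slack}
K\in\Rel\iff\Phi_\lambda(K)=A(\lambda,\mu)\iff\spt\pi\subset\Gamma_K.
\end{equation}
We fix such a $\pi$ and compute the function $\ell$.

\begin{prop}\label{loops}
For $u\in\spt\mu$ and $v\in\spt\lambda$, we have $\log\ell(u,v)=\sup_{K\in\Rel}D_K(u,v)$.
\end{prop}

\begin{proof}
If $u\cdot v\le0$, both sides are infinite, so assume $u\cdot v>0$. Let $K\in\Rel$. Since $D_K=0$ on $\spt\pi$, every loop through $(u,v)$ satisfies
\begin{equation}\label{telescope}
\log\prod_{i=1}^k\frac{u_i\cdot v_i}{u_{i+1}\cdot v_i}=\sum_{i=1}^kD_K(u_{i+1},v_i)=D_K(u,v)+\sum_{i=1}^{k-1}D_K(u_{i+1},v_i).
\end{equation}
Hence $\log\ell(u,v)\ge D_K(u,v)$.

For the reverse inequality, fix $K\in\Rel$ and $N>0$. For $z\in\spt\lambda$ define
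\[
\varphi(z)=\min\Big(N,\ \inf\sum_{i=1}^{k-1}D_K(u_{i+1},v_i)\Big),
\]
where the infimum is over all finite sequences $(u_i,v_i)\in\spt\pi$ with $u_1=u$ and $v_k=z$. Appending one more pair to a sequence shows that
\begin{equation}\label{append}
\varphi(v')\le\varphi(z)+D_K(u',z)\qquad\text{for }(u',v')\in\spt\pi,\ z\in\spt\lambda.
\end{equation}
Let
\[
L=e^NK\cap\bigcap_{z\in\spt\lambda}\{x:x\cdot z\le e^{\varphi(z)}h_K(z)\}.
\]
Then $K\subset L\subset e^NK$. For $(u',v')\in\spt\pi$, the point $x=e^{\varphi(v')}\rho_K(u')u'$ belongs to $L$ by \eqref{append}, and $x\cdot v'=e^{\varphi(v')}h_K(v')\ge h_L(v')$. Therefore
\[
(u',v')\in\Gamma_L,\qquad\rho_L(u')=e^{\varphi(v')}\rho_K(u'),\qquad h_L(v')=e^{\varphi(v')}h_K(v').
\]
In particular, $L\in\Rel$. If $(u,v')\in\spt\pi$, then $\varphi(v')=0$, so $\rho_L(u)=\rho_K(u)$. It follows that $D_L(u,v)=D_K(u,v)+\varphi(v)$. By \eqref{telescope}, this tends to $\log\ell(u,v)$ as $N\to\infty$.
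\end{proof}

The next proposition produces a single body that decides the problem.

\begin{prop}\label{least}
There is $K_0\in\Rel$ such that, for every $v\in\spt\lambda$,
\begin{enumerate}
\item $F(K_0,v)=\conv\{\rho_{K_0}(u)u:\ u\in\spt\mu,\ \ell(u,v)=1\}$;
\item $\balpha^*_{K_0}(v)\subset\balpha_K^*(v)$ for every $K\in\Rel$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma=\bigcap_{K\in\Rel}\Gamma_K$. It contains $\spt\pi$ by \eqref{slack}. By the Lindel\"of property, $\Gamma=\bigcap_j\Gamma_{K_j}$ for some sequence $K_j\in\Rel$. Choose $c_j>0$ with $\sum c_j=1$ and $\sum c_j\|\log\rho_{K_j}\|_\infty<\infty$. Note that $\|\log h_{K_j}\|_\infty=\|\log\rho_{K_j}\|_\infty$. The functions
\[
\rho=\prod_j\rho_{K_j}^{c_j},\qquad h=\prod_jh_{K_j}^{c_j}
\]
are thus positive and continuous on $\sn$. They satisfy $\rho(u)\,u\cdot v\le h(v)$, with equality exactly when $\sum c_jD_{K_j}(u,v)=0$, that is, on $\Gamma$. Take $0<\eps<\min h$ and put
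\[
K_0=\conv\big(\eps B\cup\{\rho(u)u:u\in\spt\mu\}\big).
\]
Then $h_{K_0}\le h$. For $(u,v)\in\spt\pi$, the point $\rho(u)u\in K_0$ has inner product $h(v)$ with $v$. Hence $K_0\in\Rel$, with $h_{K_0}=h$ on $\spt\lambda$ and $\rho_{K_0}=\rho$ on $\spt\mu$.

For $v\in\spt\lambda$, the face $F(K_0,v)$ is the convex hull of the generating points that lie in it. These are the points $\rho(u)u$ with $u\in\spt\mu$ and $(u,v)\in\Gamma$. Now (1) follows from Proposition \ref{loops}. For $K\in\Rel$, all these points lie in the convex cone spanned by $F(K,v)$, which gives (2).
\end{proof}

\section{Proof of the Main Theorem}\label{SMain}

Denote the functional in \eqref{formula} by
\[
W(K)=\frac12\int\frac{w(F(K,v))}{h_K(v)}\,d\lambda(v)=\iint\frac{h_{F(K,v)}(\xi)}{h_K(v)}\,d\sigma(\xi)\,d\lambda(v).
\]
It vanishes if and only if $\lambda$-almost every normal of $K$ is regular.

\begin{prop}\label{derivative}
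Assume \eqref{WA}. Then the limits in \eqref{kappa} exist, and
\[
\kappa(\lambda,\mu)=W(K_0)=\min_{K\in\Rel}W(K).
\]
\end{prop}

\begin{proof}
The second equality follows from Proposition \ref{least}(2), formula \eqref{face}, and the monotonicity of the mean width.

Write $\lambda_{s,t}=(1-s)\lambda+s\lambda_t$. Passing from $v$ to $(v+t\xi)/|v+t\xi|$ moves $v$ by at most $2t$. So for $t\le a/4$ and $0\le s\le1$, the measures $\lambda_{s,t}$ and $\mu$ satisfy \eqref{WA} with constant $a/2$. Choose $M\ge M(n,a/2)$ so large that, after a dilation, $K_0$ belongs to the compact set
\[
\mathcal Q=\{K\in\kno:B\subset K\subset MB\}.
\]
By Proposition \ref{relaxed} and \eqref{slack},
\begin{equation}\label{perturbed}
A(\lambda_{s,t},\mu)=\min_{K\in\mathcal Q}\big(\Phi_\lambda(K)+st\,G_t(K)\big),\qquad G_t(K)=\frac1t\int\log h_K\,d(\lambda_t-\lambda).
\end{equation}
The functionals $\Phi_\lambda$ and $G_t$ are continuous on $\mathcal Q$.

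We first let $s\downarrow0$, with $t$ fixed. If $K_s$ is a minimizer in \eqref{perturbed}, then
\[
G_t(K_s)\le\frac{A(\lambda_{s,t},\mu)-A(\lambda,\mu)}{st}\le\min_{\Rel\cap\mathcal Q}G_t.
\]
Every cluster point of $K_s$ minimizes $\Phi_\lambda$, and so lies in $\Rel\cap\mathcal Q$. Hence the inner limit in \eqref{kappa} exists and equals $\min_{\Rel\cap\mathcal Q}G_t$.

Now let $t\downarrow0$. Since $h_K$ is homogeneous and $\int\log|v+t\xi|\,d\sigma(\xi)=O(t^2)$,
\[
G_t(K)=\frac1t\iint\log\frac{h_K(v+t\xi)}{h_K(v)}\,d\sigma(\xi)\,d\lambda(v)+O(t),
\]
with an error term independent of $K$. By dominated convergence, $G_t(K_0)\to W(K_0)$. On the other hand, $h_K(v+t\xi)\ge h_K(v)+t\,h_{F(K,v)}(\xi)$, and $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$. So for $t\le1/(2M)$ and every $K\in\Rel\cap\mathcal Q$,
\[
G_t(K)\ge W(K)-M^2t+O(t)\ge W(K_0)-M^2t+O(t).
\]
Therefore $\min_{\Rel\cap\mathcal Q}G_t\to W(K_0)$.
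\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
A solution of \eqref{GIP} is a relaxed solution, so each of the three statements includes \eqref{WA}. Assume it. By Lemma \ref{regular} and Proposition \ref{least}(2), a solution exists if and only if $\lambda$-almost every normal of $K_0$ is regular, and in that case $K_0$ is a solution. By Proposition \ref{least}(1), this condition is equivalent to (3). It is also equivalent to $W(K_0)=0$, which is (2) by Proposition \ref{derivative}. The same proposition gives \eqref{formula}.
\end{proof}

\section{Applications}\label{SAppl}

We start with finitely supported measures. The following extends the criterion of \cite{SemDisc} to arbitrary weights.

\begin{cor}\label{discrete}
If $\lambda$ and $\mu$ are finitely supported, then \eqref{GIP} is solvable if and only if $A(\lambda,\mu)>-\infty$ and the maximizing coupling is unique and is given by a map $v\mapsto u$.
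\end{cor}

\begin{proof}
For finite supports, $A(\lambda,\mu)>-\infty$ is equivalent to \eqref{WA}. Necessity follows from \eqref{slack} and Lemma \ref{regular}.

Conversely, let $\pi$ be the unique maximizer, let $K\in\Rel$, and suppose $\ell(u,v)=1$. The nonnegative terms in \eqref{telescope} take finitely many values, so they all vanish for some loop. For small $\eps>0$, the measure $\pi+\eps\sum_i(\delta_{(u_{i+1},v_i)}-\delta_{(u_i,v_i)})$ is then a coupling concentrated on $\Gamma_K$. It must equal $\pi$, which forces $(u,v)\in\spt\pi$. Since $\pi$ is given by a map, condition (3) of Theorem \ref{main} holds.
\end{proof}

\begin{ex}\label{exMonge}
Corollary \ref{discrete} fails for general measures. Let $K=[-1,1]^n$, let $u_0$ be the direction of a vertex of $F(K,e_n)$, and put
\[
\lambda=\tfrac12(\sigma+\delta_{e_n}),\qquad\mu=\tfrac12(\sigma(K,\cdot)+\delta_{u_0}).
\]
Then $K\in\Rel$. A coupling concentrated on $\Gamma_K$ has to send $\sigma$-almost every $v$ to $T_K(v)$, and hence $e_n$ to $u_0$. So the maximizer is unique and is given by a map. A solution $L$ would satisfy $T_L=T_K$ $\sigma$-almost everywhere. By \eqref{face}, the locally Lipschitz function $\log h_K-\log h_L$ would have zero gradient almost everywhere, and $L$ would be a dilate of $K$. But $e_n$ is a singular normal of $K$, so there is no solution.
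\end{ex}

The next lemma shows that all faces of a given body can be forced by a suitable $\mu$.

\begin{lem}\label{force}
Given a Borel probability measure $\lambda$ and $K\in\kno$, there is a probability measure $\mu\le\lambda(K,\cdot)$ such that every $L\in\Rel(\lambda,\mu)$ satisfies $\balpha_K^*(v)\subset\balpha_L^*(v)$ for $\lambda$-almost every $v$.
\end{lem}

\begin{proof}
Let $T_1,T_2,\dots$ be Borel selections whose values are dense in each $\balpha_K^*(v)$. Let $\pi=\sum_j2^{-j}(T_j,\mathrm{id})_\#\lambda$, and let $\mu$ be its first marginal. Since $\pi$ is concentrated on $\Gamma_K$, it is maximizing. By \eqref{slack}, it is concentrated on $\Gamma_L$. So for almost every $v$, the closed set $\balpha_L^*(v)$ contains all the points $T_j(v)$.
\end{proof}

\begin{prop}\label{uniq}
Let $\lambda$ be a Borel probability measure and $K,L\in\kno$. The submeasures $\lambda(K,\cdot)$ and $\lambda(L,\cdot)$ are equal if and only if $\balpha_K^*(v)=\balpha_L^*(v)$ for $\lambda$-almost every $v$.
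\end{prop}

\begin{proof}
If the submeasures are equal, Lemma \ref{force} gives one inclusion, and the other follows by symmetry. The converse is immediate.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{DC}}]
By a theorem of Zaj\'{\i}\v cek \cite{Zaj}, the points of nondifferentiability of a convex function on $\mathbb R^{n-1}$ are covered by countably many sets which, in suitable orthonormal coordinates, are graphs of differences of Lipschitz convex functions. We apply this to $h_K$ on the hyperplanes $x_i=\pm1$. It shows that the singular normals of any $K\in\kno$ are covered by countably many DC hypersurfaces. If $\lambda$ vanishes on these hypersurfaces, every relaxed solution is a solution by Lemma \ref{regular}, and Proposition \ref{relaxed} provides one.

Conversely, suppose $\lambda$ charges a DC hypersurface. After an orthogonal transformation, it charges the radial projection of
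\[
Z=\{(y,g_1(y)-g_2(y),1):|y|\le R\}
\]
for some $R$. The Lipschitz convex function $\psi(y,z)=\max(g_1(y),z+g_2(y))$ is not differentiable at any point with $z=g_1(y)-g_2(y)$. On a bounded open set $U$ with $Z\subset U\times\{1\}$, it is the supremum of affine functions with uniformly bounded coefficients. Hence $\psi=h_C(\cdot,1)$ on $U$ for some compact convex set $C\subset\rn$. For large $r$, the body $K=C+rB$ belongs to $\kno$, and all directions of $Z$ are singular normals of $K$.

The measure $\mu$ of Lemma \ref{force} is weakly Aleksandrov related to $\lambda$. Every relaxed solution for this pair has a set of singular normals of positive $\lambda$-measure. By Lemma \ref{regular}, there is no solution.

The last assertion holds because DC hypersurfaces have $\sigma$-finite $(n-2)$-dimensional Hausdorff measure.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sub}}]
(1) We first observe that $K$ solves the problem for $(\lambda,\mu)$ if and only if it solves it for $(\nu,\mu)$ for all $\nu\in\mathcal C(\lambda)$. Indeed, in the first case $\nu(K,\omega)\le\mu(\omega)$ and $\nu(K,\omega^c)\le\mu(\omega^c)$. Since $\balpha_K(\omega)\cup\balpha_K(\omega^c)=\sn$, both are equalities. The converse follows by taking the supremum over $\nu$.

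If $K$ is a solution, Theorem \ref{main} therefore applies to each $\nu$, and $A(\nu,\mu)=\Phi_\nu(K)$ is affine in $\nu$. If $L$ is another solution, consider the Borel set of those $v$ that are singular for $K$ or $L$, or satisfy $T_K(v)\ne T_L(v)$. It is $\nu$-null for each $\nu$ by Lemma \ref{regular} and Proposition \ref{uniq}. So it is $\lambda$-null, and it contains $\balpha_K(\omega)\triangle\balpha_L(\omega)$.

Now assume the stated conditions. The core is closed under countable convex combinations, and $\sn$ is second countable. So there is $\bar\nu\in\mathcal C(\lambda)$ whose support contains the supports of all members of the core. Let $K_0$ be the body of Proposition \ref{least} for $(\bar\nu,\mu)$. Given $\nu\in\mathcal C(\lambda)$, let $L$ be a solution for $(\frac12(\nu+\bar\nu),\mu)$, which exists by Theorem \ref{main}. Then
\[
\Phi_\nu(L)+\Phi_{\bar\nu}(L)=2A\big(\tfrac12(\nu+\bar\nu),\mu\big)=A(\nu,\mu)+A(\bar\nu,\mu).
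\]
By \eqref{minmax} and \eqref{slack}, $L$ belongs to both $\Rel(\nu,\mu)$ and $\Rel(\bar\nu,\mu)$. Since $\nu$-almost every normal of $L$ is regular, $L$ is a solution for $(\nu,\mu)$. On $\spt\bar\nu\supset\spt\nu$ we have $\varnothing\ne\balpha_{K_0}^*(v)\subset\balpha_L^*(v)$, so these sets agree $\nu$-almost everywhere. Thus $K_0$ is a solution for $(\nu,\mu)$ as well. As $\nu$ was arbitrary, $K_0$ solves \eqref{GIP}.

(2) Let $K$ be a solution. The set $Z$ of singular normals of $K^*$ is $\mu$-null. Put $\nu=(T_{K^*})_\#\mu$. Every Borel set $E$ is contained in $\balpha_K(Z\cup T_{K^*}^{-1}(E))$, so $\lambda(E)\le\nu(E)$. The same holds for $E^c$, while $\lambda(E)+\lambda(E^c)\ge1$. Hence $\lambda=\nu$ on Borel sets, and then on analytic sets by monotonicity.
\end{proof}

\begin{ex}\label{exsub}
Uniqueness fails for general submeasures, even for absolutely continuous ones that are positive on open sets. Let $P=[-1,1]^n$, and let $\mu$ be the uniform probability measure on the directions $u_i$ of its $2^n$ vertices. Choose a closed cap in the interior of each $\balpha_P(u_i)$, all of the same radius, and let $\nu$ be the normalized restriction of $\sigma$ to their union. Then
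\[
\lambda(E)=\max\big(\nu(E),\,2^{-n}\sigma(E)\big)
\]
is a submeasure on the Lebesgue measurable sets. Let $Q$ be any polytope close to $P$ whose vertices have the directions $u_i$. Then $\nu(Q,\cdot)=\mu$. Moreover, $2^{-n}\sigma(Q,\omega)$ is at most $2^{-n}$, and it vanishes if $\omega$ contains no $u_i$. So $\lambda(Q,\cdot)=\mu$. If $Q$ is not a dilate of $P$, then $\lambda(\balpha_P(u_i)\triangle\balpha_Q(u_i))>0$ for some $i$.

The step of \cite{SemUniq} that does not apply here is in Lemma 5.8, where removing a set of positive submeasure is taken to decrease $\lambda$ strictly.
\end{ex}

\section{Stability of the Solution}\label{SStab}

Throughout this section $\lambda,K,L$ are as in Theorem \ref{stab}, and $d=n-1\ge2$. Positive constants $c,C$ depend only on $n,b,M$. Put
\[
\mu=\lambda(K,\cdot)=(T_K)_\#\lambda,\quad\nu=\lambda(L,\cdot)=(T_L)_\#\lambda,\quad f=\log\frac{h_K}{h_L},\quad g=\log\frac{\rho_K}{\rho_L}.
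\]
The functions $f$ and $g$ are $2M$-Lipschitz on $\sn$. Since $D_K(u,v)-D_L(u,v)=f(v)-g(u)$ whenever $u\cdot v>0$, we have
\begin{equation}\label{sandwich}
g(T_L(v))\le f(v)\le g(T_K(v)).
\end{equation}
We will bound the gap in the second inequality from below, one great circle at a time. Let $d\gamma$ denote the invariant probability measure on the set of great circles $\gamma$.

\begin{lem}\label{circles}
Let $E_0,E_1\subset\sn$ be closed. The set $\mathcal G$ of great circles that meet both of them has measure
\[
|\mathcal G|\ge c\,\sigma(E_0)^{\frac{d+1}d}\,\sigma(E_1)^{\frac{d-1}d}.
\]
\end{lem}

\begin{proof}
Polar coordinates give the Blaschke--Petkantschin formula
\[
\sigma(E_0)\sigma(E_1)=c_n\iint_{\gamma\cap E_0}\int_{\gamma\cap E_1}|\sin(\theta-\theta')|^{d-1}\,d\theta\,d\theta'\,d\gamma,
\]
where $\theta,\theta'$ denote arc length on $\gamma$. Let $l(\gamma)$ be the length of $\gamma\cap E_1$. For any point of $\gamma$, at least half of $\gamma\cap E_1$ lies at distance at least $l/8$ from that point and from its antipode. The formula with $E_0=E_1$ therefore gives $\int l^{d+1}d\gamma\le C\sigma(E_1)^2$. Using the formula again, and then H\"older's inequality,
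\[
\sigma(E_0)\sigma(E_1)\le C\int_{\mathcal G}l\,d\gamma\le C|\mathcal G|^{\frac d{d+1}}\sigma(E_1)^{\frac2{d+1}}.\qedhere
\]
\end{proof}

\begin{lem}\label{gap}
If $t_0<t_1$ and $\lambda(f\le t_0)\ge\frac12$, then
\[
\int_{t_0}^{t_1}\big(\mu(g>t)-\lambda(f>t)\big)\,dt\ge c\,(t_1-t_0)^2\,\lambda(f\ge t_1)^{1-\frac1d}.
\]
\end{lem}

\begin{proof}
Let $\Delta=t_1-t_0$ and $\chi(t)=\min(\max(t,t_0),t_1)$. The left side equals $\int J\,d\lambda$, where
\[
J=\chi\circ g\circ T_K-\chi\circ f.
\]
By \eqref{sandwich}, $J\ge0$. In view of Lemma \ref{circles} and the bounds on the density of $\lambda$, it suffices to show that $\int_\gamma J\ge c\Delta^2$ for every great circle $\gamma$ that meets both $\{f\le t_0\}$ and $\{f\ge t_1\}$.

Parametrize such a circle by arc length as $v(\theta)$, and write $h(\theta)=h_K(v(\theta))$. Note that $\Delta\le2\log M\le2M$. Set $s=\Delta/(30M^2)\le1/(15M)$, and
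\[
\beta(\theta)=h(\theta+s)+h(\theta-s)-2h(\theta)\cos s.
\]
Since $v(\theta+s)+v(\theta-s)=2v(\theta)\cos s$, convexity gives $\beta\ge0$. Also
\begin{equation}\label{beta}
\beta\le3Ms\le\tfrac12,\qquad\int_0^{2\pi}\beta=2(1-\cos s)\int_0^{2\pi}h\le2\pi Ms^2.
\end{equation}
Let $u=T_K(v(\theta))$ and $x=\rho_K(u)u$. Then
\[
x\cdot v(\theta+s)=2h(\theta)\cos s-x\cdot v(\theta-s)\ge h(\theta+s)-\beta(\theta).
\]
The point $e^{-g(u)}x$ lies in $L$, so $x\cdot v(\theta+s)\le e^{g(u)}h_L(v(\theta+s))$. As $h\ge1$ and $\beta\le\frac12$, we obtain
\[
g(u)\ge f(v(\theta+s))-2\beta(\theta).
\]
The function $\chi$ is nondecreasing and $1$-Lipschitz. With $\psi(\theta)=\chi(f(v(\theta)))$, it follows that
\[
J(v(\theta))\ge\psi(\theta+s)-\psi(\theta)-2\beta(\theta).
\]
Choose $\theta_0<\theta_1<\theta_0+2\pi$ with $\psi(\theta_0)=t_0$ and $\psi(\theta_1)=t_1$, and integrate over $[\theta_0,\theta_1]$. Using $J\ge0$, \eqref{beta} and the Lipschitz bound on $\psi$, we get
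\[
\int_\gamma J\ge\int_{\theta_1}^{\theta_1+s}\psi-\int_{\theta_0}^{\theta_0+s}\psi-4\pi Ms^2\ge s\Delta-15Ms^2\ge\frac{\Delta^2}{60M^2}.\qedhere
\]
\end{proof}

A related use of a shifted point to bound a duality gap from below appears in \cite[Section 2]{Ford}.

\begin{proof}[\textbf{Proof of Theorem \ref{stab}}]
Take any $\eps$ with $d_{LP}(\mu,\nu)<\eps<2$. Thus $\mu(\omega)\le\nu(\omega_\eps)+\eps$ for every Borel set $\omega$, where $\omega_\eps$ is the $\eps$-neighborhood of $\omega$, and the same holds with $\mu$ and $\nu$ interchanged. Put $q=2M\eps$ and $m(t)=\lambda(f>t)$. By \eqref{sandwich},
\[
\mu(g>t)\le\nu(g>t-q)+\eps\le m(t-q)+\eps.
\]
Hence, for $t_0<t_1$,
\begin{equation}\label{upper}
\int_{t_0}^{t_1}\big(\mu(g>t)-m(t)\big)\,dt\le\eps(t_1-t_0)+q\,m(t_0-q).
\end{equation}

For $j\ge1$ let $\tau_j=\min\{t:m(t)\le2^{-j}\}$, and note that $\lambda(f\ge\tau_j)\ge2^{-j}$. If $\Delta=\tau_{j+1}-\tau_j-q$ is positive, we apply Lemma \ref{gap} and \eqref{upper} with $t_0=\tau_j+q$ and $t_1=\tau_{j+1}$. This gives
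\[
c\,\Delta^2\,2^{-j(1-1/d)}\le\eps\Delta+q\,2^{-j}.
\]
Whether or not $\Delta$ is positive, we conclude that
\[
\tau_{j+1}-\tau_j\le C\eps\,2^{j(1-1/d)}+C\eps^{1/2}\,2^{-j/(2d)}.
\]
Let $k\geq1$ be the least integer with $2^{-k}\le\eps$. Summing over $j<k$ and using $d\ge2$,
\[
\tau_k-\tau_1\le C\eps^{1/d}+C\eps^{1/2}\le C\eps^{1/d}.
\]
The set $\{f>\tau_k\}$ has $\lambda$-measure at most $\eps$, and it contains an open cap of radius $(\max f-\tau_k)/(2M)$. So $\max f-\tau_k\le C\eps^{1/d}$, and therefore
\[
\max f\le\tau_1+C\eps^{1/d}.
\]
Interchanging $K$ and $L$ replaces $f$ by $-f$. Since $\lambda(f<\tau_1)\le\frac12$, it replaces $\tau_1$ by a number not exceeding $-\tau_1$. Thus $\max f-\min f\le C\eps^{1/d}$. With $r=e^{\min f}$ we get $d_H(K,rL)\le C\eps^{1/d}$, and it remains to let $\eps\downarrow d_{LP}(\mu,\nu)$.

To see that the exponent is optimal, take $K=[-1,1]^n$ and $L=\conv(K\cup\{(1+\delta)e_n\})$ for small $\delta>0$. Comparing support functions at $\pm e_n$ gives $d_H(K,rL)\ge c\delta$ for all $r>0$. On the other hand, $h_K=h_L$ outside the closed set
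\[
\{v:|v_1|+\dots+|v_{n-1}|\le\delta v_n\},
\]
which has $\lambda$-measure at most $C\delta^{n-1}$. So $T_K=T_L$ almost everywhere outside this set, and $d_{LP}(\mu,\nu)\le C\delta^{n-1}$.
\end{proof}

\end{document}
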